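\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\inlaw}{\overset{d}{\to}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The limit laws of the $k$-cut model in arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limit theorems for the cutting model of Meir and Moon, and for its $k$-cut generalization, have been proved for one family of trees at a time. In this paper, we treat all rooted trees at once, for every $k\ge1$. We determine the size of the fluctuations of the $k$-cut number of any tree, up to constants depending only on $k$. We then find all possible limit laws. They are exactly the convolutions of a self-decomposable law from an explicit class with the laws of two compensated functionals of real trees. As an application, we prove the conjecture of Berzunza, Cai and Holmgren on non-degenerate limits for recursive trees, scale-free trees, and non-lattice split trees with one ball per vertex.
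\end{abstract}

\section{Introduction and main results}

Cai et al.\ \cite{CDHS} proposed the following model for an attack on a network whose nodes withstand several blows. Fix $k\in\mathbb N$ and a finite rooted tree $\T$. {\bf Step 1:} Cut a uniformly chosen vertex of the component of the root. {\bf Step 2:} Delete this vertex if it has now received $k$ cuts. {\bf Step 3:} Return to Step 1 unless the root has been deleted. The total number of cuts is the \emph{$k$-cut number} $\K(\T)$. For $k=1$ this is the vertex version of the model of Meir and Moon \cite{MM}.

The limit law of $\K(\T)$ depends strongly on the tree. For $k=1$ it is normal for paths, where $\K$ counts the records of a random permutation, and Rayleigh for conditioned Galton-Watson trees (Panholzer \cite{Pan}, Janson \cite{J06}). It is $1$-stable for recursive trees (Drmota et al.\ \cite{DIMR}, Iksanov and M\"ohle \cite{IM}) and split trees (Holmgren \cite{H10,H11}), and it oscillates for complete binary trees (Janson \cite{J04}). For $k\ge2$, limit laws are known for paths \cite{CDHS}, complete binary trees (Cai and Holmgren \cite{CH}) and conditioned Galton-Watson trees (Berzunza, Cai and Holmgren \cite{BCH}, Wang \cite{Wang}). The general results in \cite{J06,LVW,BCH} assume that the rescaled trees converge, and describe $\K$ only on the scale of its mean. For trees of logarithmic height they give a constant limit, and it was conjectured in \cite[Section 4.3]{BCH} that a finer normalization gives a non-degenerate one.

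In this work, we answer the two questions behind these results: how large are the fluctuations of $\K(\T)$ for a given tree, and which limit laws can occur? We make no assumption on the trees. They are deterministic unless stated otherwise; for random trees, the results apply conditionally on the tree.

Let $\circ$ be the root, $d(v)$ the depth of $v$, and $h(v):=d(v)+1$. We write $u\prec v$ if $u$ is a strict ancestor of $v$. Let $Q(t):=\Pp({\rm Gamma}(k)>t)$, let $\phi$ be the inverse function of $-\ln Q$, and let $\phi_0(x):=(k!\,x)^{1/k}$. Thus $\phi(x)=\phi_0(x)=x$ when $k=1$. With $E$ an ${\rm Exp}(1)$ random variable, define
\begin{equation}\label{eq:J}
J_u(x):=\sum_{v\succ u}\int_x^\infty e^{-yd(v)}\dd\phi(y),\qquad
\Psi_\T(s):=\sum_{u\in\T}\E\Big[1\wedge\frac{J_u(E)^2}{s^2}\Big].
\end{equation}

\begin{theorem}\label{thm1}
There is a constant $C$, depending only on $k$, such that for every finite rooted tree $\T$, every $s>0$, and independent copies $\K,\K'$ of $\K(\T)$,
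\[
C^{-1}\big(1\wedge\Psi_\T(s)\big)\le\E\Big[1\wedge\frac{(\K-\K')^2}{s^2}\Big]\le C\big(1\wedge\Psi_\T(s)\big).
\]
\end{theorem}

By symmetrization, $(\K(\T_n)-b_n)/s_n$ tends to $0$ in probability for some constants $b_n$ if and only if $\Psi_{\T_n}(s_n)\to0$. It is tight for some $b_n$ if and only if
\begin{equation}\label{eq:T}
\lim_{A\to\infty}\limsup_{n\to\infty}\Psi_{\T_n}(As_n)=0.
\end{equation}

The limit laws have two kinds of ingredients. Let $(\tau_j)$ be a Poisson process of rate $1$ on $(0,\infty)$. Let $\cI_k$ be the smallest class of laws that is closed under convolution and weak limits, and contains the point masses and the laws of
\begin{equation}\label{eq:shot}
-\sum_jJ(\tau_j),\qquad\text{where }J(x)=\sum_{i=1}^la_i\int_x^\infty e^{-r_iy}\dd\phi_0(y),\quad a_i,r_i>0.
\end{equation}

Next, a \emph{weighted tree} is a complete separable real tree $\cT$ with root $o$, together with a Borel measure $\lambda$ on $\{(y,r):y\in\cT\setminus\{o\},\ r\ge|y|\}$, where $|y|$ is the height of $y$. Mass at $(y,r)$ stands for many vertices at height $r$ joined to $y$ by disjoint paths, as in the dendrons of Elek and Tardos \cite{ET}. We use two types.
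\begin{itemize}
\item \emph{Continuous type:} $(\cT,\lambda)$ is arbitrary, and $\varphi:=\phi_0$.
\item \emph{Discrete type:} $\cT$ is a countable tree with unit edges in which $o$ has one child, $\lambda$ is carried by the pairs with $y$ a vertex and $r>|y|$ an integer, and $\varphi:=\phi$.
\end{itemize}
Let $\ell$ be the length measure of $\cT$. Take a Poisson process of intensity $\ell({\rm d}z)\dd x$ on $\cT\times(0,\infty)$, and let $\xi(y)$ be the first time $x$ at which a point falls on $[o,y]$. Put
\[
Z(\lambda):=\int\lambda({\rm d}y,{\rm d}r)\int_0^{\xi(y)}e^{-x(r-|y|)}\dd\varphi(x),\qquad
\cJ_z(x):=\int_{y\succ z}\lambda({\rm d}y,{\rm d}r)\int_x^\infty e^{-tr}\dd\varphi(t).
\]
We call the weighted tree \emph{admissible} if
\begin{equation}\label{eq:adm}
\cJ_z(x)<\infty\ \text{ for all }z\ne o,\ x>0,\qquad\text{and}\qquad\int_\cT\int_0^\infty\big(1\wedge\cJ_z(x)^2\big)\dd x\,\ell({\rm d}z)<\infty.
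\end{equation}
Then $Z(\lambda)$ may be infinite, but it has a compensated version, unique up to an additive constant (Lemma \ref{lem:cut}). We call this the \emph{cut variable} of $(\cT,\lambda)$. Our main result is a L\'evy-Khintchine theorem for random cutting.

\begin{theorem}\label{thm2}
Let $k\in\mathbb N$ and let $Z$ be a real random variable. The following are equivalent.
\begin{itemize}
\item[(a)] There are finite rooted trees $\T_n$ with $|\T_n|\to\infty$, and constants $b_n\in\mathbb R$, $s_n>0$, such that $(\K(\T_n)-b_n)/s_n\inlaw Z$.
\item[(b)] $Z\overset{d}{=}Z_{\rm id}+Z_{\rm c}+Z_{\rm d}$ with independent terms, where the law of $Z_{\rm id}$ is in $\cI_k$, and $Z_{\rm c}$ and $Z_{\rm d}$ are cut variables of admissible weighted trees of continuous and discrete type, respectively.
\end{itemize}
\end{theorem}

The proof reads the three terms off the trees, along a subsequence. We do not claim that the law of $Z$ determines them. Stars give only $Z_{\rm d}$, conditioned Galton-Watson trees give only $Z_{\rm c}$, and complete binary trees give only $Z_{\rm id}$. Theorem \ref{thm4} below gives a simple condition under which only $Z_{\rm id}$ is present, and computes its law.

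\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] $\cI_1$ is the class of self-decomposable laws without positive jumps, and $\cI_k\subseteq\cI_1$.
\item[(ii)] A non-degenerate stable law occurs as a limit in Theorem \ref{thm2} if and only if it has no positive jumps. Every index in $(0,2]$ occurs.
\item[(iii)] Suppose that $|\T_n|\to\infty$, that $\Psi_{\T_n}(s_n)$ is bounded away from $0$ and $\infty$, and that $\sum_{u\in\T_n}\Pp(J_u(E)>\eta s_n)\to0$ for every $\eta>0$. Then $\K(\T_n)$ is asymptotically normal, on a scale comparable to $s_n$.
\end{itemize}
\end{corollary}

We now turn to the conjecture of \cite{BCH}. The models are recalled in Section \ref{sec:log}.

\begin{theorem}\label{thm3}
Let $\T_n$ be one of the following random trees with $n$ vertices: a uniform recursive tree, with $\mu:=1$; a scale-free tree with parameter $\alpha>-1$, with $\mu:=(2+\alpha)/(1+\alpha)$; or a non-lattice split tree with one ball per vertex and finite split vector $(V_i)$, with $\mu:=-\E\sum_iV_i\ln V_i$. Put $H:=\mu^{-1}\ln n$ and $\kappa:=(k!)^{1/k}\Gamma(1+1/k)/k$. Then, for a constant $c_*$ depending on $k$ and the model,
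\begin{equation}\label{eq:stable}
\frac{\mu H^{1+1/k}}{\kappa n}\Big(\K(\T_n)-n\int_0^\infty Q(t)^H\dd t\Big)-\ln\ln n\inlaw c_*+Z_{\rm st},
\end{equation}
where $\E[e^{i\theta Z_{\rm st}}]=\exp(i\theta\ln|\theta|-\frac\pi2|\theta|)$.
\end{theorem}

Theorem \ref{thm3} does not cover lattice split trees or split trees with several balls per vertex.

Our approach starts from the clock representation of \cite{J06,CDHS}. Give the vertices independent Poisson processes $N_v$ of rate $1$, and write the $k$-th point of $N_v$ as $\phi(E_v)$. Then the $E_v$ are independent ${\rm Exp}(1)$ variables. Put $\xi_v:=\min_{u\preceq v}E_u$ and $\zeta_v:=\min_{u\prec v}E_u$, with $\zeta_\circ:=\infty$. The number of cuts that fall on a set $S\subseteq\T$ is
\[
\K(S)=\sum_{v\in S}N_v(\phi(\xi_v)).
\]
Given $E_u=x$, the mean number of cuts on the strict descendants of $u$ is a constant minus $J_u(x)$. So Theorem \ref{thm1} says that $\K(\T)$ is as spread out as the independent sum $\sum_uJ_u(E_u)$. Sums of this kind were used in \cite{J04,H10,H11,CH} to approximate $\K$ on particular trees. In general that approximation fails, and we use a truncated martingale instead. For Theorem \ref{thm2}, we measure depths on a logarithmic scale and remove the regions of bounded diameter that receive of order $s_n$ cuts, in the spirit of concentration-compactness \cite{Lions}. These regions give $Z_{\rm c}$ and $Z_{\rm d}$, and the rest gives $Z_{\rm id}$. Poisson cutting of real trees goes back to Aldous and Pitman \cite{AP}. For the Brownian tree, $Z(\lambda)$ appears in \cite{AD,ABH,BM} when $k=1$, and in \cite{Wang} for all $k$.

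Section \ref{sec:pre} constructs the martingale and the cut variables. Sections \ref{sec:thm1} and \ref{sec:thm2} prove Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec:app} proves Corollary \ref{cor} and Theorem \ref{thm3}.

\section{Preliminary results}\label{sec:pre}

The letters $c,C$ denote positive constants. In this section and the next, they depend only on $k$ and on their subscripts. Put $F(x):=1-e^{-x}$ and $\Psi:=\Psi_\T$. For $S\subseteq\T$ and $R\ge1$, let
\[
w(S):=\sum_{v\in S}h(v)^{-1/k},\qquad\T_u^R:=\{v\succ u:d(v)\le Rh(u)\},
\]
and define $J_u^S$ as in \eqref{eq:J}, with the sum restricted to $v\in S$.

The hazard rate of ${\rm Gamma}(k)$ at $t=\phi(x)$ is $1/\phi'(x)=\frac{t^{k-1}}{(k-1)!}\big/\sum_{j<k}\frac{t^j}{j!}$. Hence $\phi'$ is non-increasing, and
\begin{equation}\label{eq:phi}
c\phi_0'\le\phi'\le C(1+\phi_0'),\qquad\phi'(x)/\phi_0'(x)=1+O(x^{1/k})\quad\text{as }x\to0.
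\end{equation}
It follows that, for $r\ge1$ and $x,y\ge0$,
\begin{equation}\label{eq:int}
cr^{-1/k}\le\int_{1/r}^{2/r}e^{-rt}\dd\phi\le\int_0^\infty e^{-rt}\dd\phi\le Cr^{-1/k},\qquad
\int_{x+y}^\infty e^{-rt}\dd\phi\le e^{-ry}\int_x^\infty e^{-rt}\dd\phi.
\end{equation}
In particular,
\begin{equation}\label{eq:decay}
J_u^S(x+y)\le e^{-yh(u)}J_u^S(x),\qquad\int_x^\infty J_u^S(t)^2\dd t\le\frac{J_u^S(x)^2}{2h(u)}.
\end{equation}
The martingales $N_v(t)-t$ are orthogonal and the $\phi(\xi_v)$ are stopping times, so
\begin{equation}\label{eq:noise}
\E\Big[\Big(\K(S)-\sum_{v\in S}\phi(\xi_v)\Big)^2\Big]=\E[\K(S)]=\sum_{v\in S}\int_0^\infty e^{-xh(v)}\dd\phi(x)\le Cw(S).
\end{equation}

\begin{lemma}\label{lem:w}
We have $w(\T_u^R)\le C_RJ_u(1/h(u))$. If $|\T|\ge2$ and $\Psi(s)\le1/2$, then
\[
{\rm(a)}\ \ J_u\Big(\frac{2\Psi(s)}{h(u)}\Big)\le s,\qquad
{\rm(b)}\ \ \sum_u\frac{w(\T_u^R)^2}{h(u)}\le C_Rs^2\Psi(s),\qquad
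{\rm(c)}\ \ w(\T)\le Cs^2\Psi(s).
\]
\end{lemma}

\begin{proof}
Write $h=h(u)$. Each $v\in\T_u^R$ contributes at least $e^{-2R}(\phi(2/h)-\phi(1/h))\ge c_Rh(v)^{-1/k}$ to $J_u(1/h)$. This proves the first claim.

If $J_u(x)>s$, then the same holds for all $h$ vertices $u'\preceq u$. Hence $hF(x)\le\Psi(s)\le1/2$, and $x\le2F(x)\le2\Psi(s)/h$. This gives (a) by continuity. By (a), $J_u(1/h)\le s$. Since $F(1/h)\ge1/(2h)$, we get $J_u(1/h)^2/(2h)\le\E[s^2\wedge J_u(E)^2]$, and (b) follows.

For (c), let $v$ have depth $d\ge1$. Consider its ancestors $u$ with $d/4\le h(u)\le\lceil d/2\rceil$. For each of them, $\T_u^4$ contains $v$, and it contains at least $(d+1)/2$ vertices of the path to $v$, so $w(\T_u^4)\ge1/2$. The sum of $1/h(u)$ over these $u$ is at least $1/2$. Expanding one factor $w(\T_u^4)$ shows that the left-hand side of (b), with $R=4$, is at least $w(\T\setminus\{\circ\})/4\ge w(\T)/12$.
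\end{proof}

We now construct the martingale. Fix $S\subseteq\T$ and $s>0$, and put
\[
x_u:=\inf\{x\ge0:J_u^S(x)\le s\},\qquad a_u(x):=\phi'(x)\sum_{v\in S,\,v\succ u}e^{-x(d(v)-d(u))}.
\]
Note that $a_u$ is non-increasing, that $J_u^S(x)=\int_x^\infty e^{-yd(u)}a_u(y)\dd y$, and that $x_u\ge x_v$ if $u\prec v$. For $m\in(0,\infty]$, define the following functions of the clock $N_u$:
\begin{gather*}
Y_u(m):=\ind{u\in S}N_u(\phi(E_u\wedge m)),\qquad I_u(m):=\int_{x_u}^\infty\ind{E_u\le x<m}a_u(x)\dd x,\\
D_u(m):=Y_u(m)-I_u(m)-\E[Y_u(m)-I_u(m)].
\end{gather*}
Let $D_u$ be the value of $D_u(m)$ at $m=\zeta_u$. If the clocks are revealed one at a time, ancestors first, then the $D_u$ are martingale differences. Set
\begin{equation}\label{eq:Xb}
X:=\sum_uD_u,\qquad b:=\E[\K(S)]+\sum_u\int_0^{x_u}a_u(x)F(x)\dd x.
\end{equation}
Finally, put $p_u(m):=1+d(u)m$, with $p_\circ:=1$, and
\[
\sigma_u^2:=\ind{u\in S}h(u)^{-1/k}+\E[s^2\wedge J_u^S(E)^2].
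\]
For $u\neq\circ$, the variable $p_u(\zeta_u)-1$ is ${\rm Exp}(1)$. So every moment of $p_u(\zeta_u)$ is bounded uniformly in $u$.

\begin{lemma}\label{lem:mart}
We have $\K(S)\le b+X$, with equality if $J_u^S(E_u)\le s$ for all $u$. Suppose that $x_u\le1/h(u)$, and write $h=h(u)$ and $p=p_u(m)$. Then
\begin{equation}\label{eq:mom}
I_u(m)\le e^2ps,\qquad\E[Y_u(m)]\le Cph^{-1/k},\qquad\E[I_u(m)^2]+\E[D_u(m)^2]\le Cp^3\sigma_u^2.
\end{equation}
Moreover, for $0<z\le1/h$ and $m\ge z$,
\begin{equation}\label{eq:cont}
\E[(D_u(m)-D_u(z))^2]\le Cp^3\big(h^{-1/k}+J_u^S(z)^2/h\big).
\end{equation}
\end{lemma}

\begin{proof}
For $u\prec v$, optional stopping shows that the mean number of cuts on $v$, given the clocks of $u$ and its ancestors, is $\int_0^{\xi_u}e^{-x(d(v)-d(u))}\dd\phi(x)$. Telescoping along the path to $v$ and summing over $v\in S$, we see that $\K(S)-\E[\K(S)]$ equals $X$ with every $x_u$ replaced by $0$. Therefore
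\[
b+X-\K(S)=\sum_u\int_0^{x_u}a_u(x)\big(\ind{E_u\le x<\zeta_u}+F(x)\ind{x\ge\zeta_u}\big)\dd x\ge0.
\]
If $E_u\ge x_u$ for all $u$, then also $\zeta_u\ge x_u$ for all $u$, and the sum vanishes.

Write $d=d(u)$. For $z\le1/h$ and $m\ge z$, we claim that
\begin{equation}\label{eq:key}
\int_z^ma_u(x)\dd x\le e^2pJ_u^S(z).
\end{equation}
This is clear if $d=0$. Otherwise the integral is at most $(1+dm)\int_z^{z+1/d}a_u$, and $e^{-xd}\ge e^{-2}$ on $[z,z+1/d]$.

Let $\bar J:=s\wedge J_u^S$. By \eqref{eq:key}, $I_u(m)\le e^2p\bar J(E_u\wedge1/h)\ind{E_u<m}$. We also have $\bar J(1/h)^2\le2h\E[\bar J(E)^2]$ and $hF(m)\le p$. This gives both bounds on $I_u(m)$. Next, $Y_u(m)\le k$ and $\E[Y_u(m)]\le k\wedge\phi(m)\le Cph^{-1/k}$, by the concavity of $\phi$. This proves \eqref{eq:mom}. Finally, \eqref{eq:key} gives $0\le I_u(m)-I_u(z)\le e^2pJ_u^S(z)\ind{E_u<m}$, and \eqref{eq:cont} follows.
\end{proof}

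\begin{lemma}\label{lem:cut}
Let $(\cT,\lambda)$ be admissible, and let $\lambda_m\uparrow\lambda$ with $\E[Z(\lambda_m)]<\infty$. There are constants $c_m$ such that $Z(\lambda_m)-c_m$ converges in probability. Up to an additive constant, the limit does not depend on $(\lambda_m)$.
\end{lemma}

\begin{proof}
By \eqref{eq:adm} and separability, $\lambda$ is $\sigma$-finite, so such sequences exist. Let $x_z:=\inf\{x:\cJ_z(x)\le A\}$ and $\varepsilon:=\int x_z\,\ell({\rm d}z)$. By \eqref{eq:adm}, $\varepsilon\to0$ as $A\to\infty$. Take $A$ so large that $\varepsilon\le1$. Then $x_z|z|\le1$. Erase the Poisson points $(z,x)$ with $x<x_z$, and write $\tilde\xi,\tilde Z$ for the resulting variables. With probability $e^{-\varepsilon}$, nothing is erased.

We have $\Pp(\tilde\xi(y)>x)\le e^{1-x|y|}$. For $x\le x'$, put $\Lambda(z):=\int_{[o,z]}(x-x_{z'})_+\,\ell({\rm d}z')\le x|z|$. Let $y\wedge y'$ denote the last common ancestor. The covariance of the events $\{\tilde\xi(y)>x\}$ and $\{\tilde\xi(y')>x'\}$ is the product of their probabilities times
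\[
e^{\Lambda(y\wedge y')}-1\le\int_{[o,y\wedge y']}(x-x_z)_+e^{x|z|}\,\ell({\rm d}z).
\]
Let $\lambda'\le\lambda$ satisfy $\E[Z(\lambda')]<\infty$, and let $G_z$ be the function $\cJ_z$ of $\lambda'$. Since $e^{x|z|}G_z(x)$ is non-increasing, writing $x-x_z=\int_{x_z}^x{\rm d}t$ gives
\begin{align*}
\Var\tilde Z(\lambda')&\le2e^2\int\ell({\rm d}z)\int_{x_z}^\infty(x-x_z)e^{x|z|}G_z(x)|G_z'(x)|\dd x\\
&\le2e^2\int\ell({\rm d}z)\int_{x_z}^\infty e^{t|z|}G_z(t)^2\dd t\le C\int\ell({\rm d}z)\int_{x_z}^\infty G_z(t)^2\dd t.
\end{align*}
In the last step we used that the interval $[x_z,x_z+1/|z|]$ carries a fraction at least $1-e^{-1}$ of the inner integral, and that $e^{t|z|}\le e^2$ there.

For $t>x_z$ we have $G_z(t)\le A\wedge\cJ_z(t)$. Taking $\lambda'=\lambda_{m'}-\lambda_m$ and using dominated convergence, we see that $\tilde Z(\lambda_m)-\E[\tilde Z(\lambda_m)]$ converges in $L^2$. Comparing two sequences $(\lambda_m)$ with their minimum shows that they give the same limit. For two values of $A$, the variables $\tilde Z(\lambda_m)$ agree for all $m$ with positive probability, so the two centerings differ by a convergent sequence. Letting $A\to\infty$ completes the proof.
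\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

In this section $S=\T$ and $\Sigma^2:=s^2\Psi(s)$. We may assume that $|\T|\ge2$, since otherwise $\K=k$ and $\Psi=0$.

\begin{lemma}\label{lem:four}
If $\Psi(s)\le1/2$, then $c\Sigma^2\le\E[X^2]\le C\Sigma^2$, $\E[X_+^4]\le C\Sigma^4$ and $\E[X_-^4]\le Cs^2\Sigma^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:w}, $x_u\le1/h(u)$ and $1\le w(\T)\le C\Sigma^2$. Thus $\sum_u\sigma_u^2\le C\Sigma^2$, and \eqref{eq:mom} gives $\E[X^2]\le C\Sigma^2$.

For the lower bound, put $v_u(m):=\E[D_u(m)^2]$, $h=h(u)$ and $\bar J=s\wedge J_u$. Let $m\ge3/h$. On the event $\{E_u<3/h\}$, the variable $Y_u(m)$ is the constant $k$. Conditioning on this event, with $E'$ an independent copy of $E$,
\[
v_u(m)\ge\frac1{F(3/h)}\E\Big[\Big(\int_{E\vee x_u}^{E'}a_u\Big)^2;\ E\le\tfrac1h,\ \tfrac2h\le E'<\tfrac3h\Big].
\]
Put $z=E\vee x_u$. By \eqref{eq:decay}, the integral is at least $J_u(z)-J_u(z+1/h)\ge(1-e^{-1})\bar J(E)$. Hence $v_u(m)\ge c\E[\bar J(E)^2;E\le1/h]$. By \eqref{eq:decay} again, this expectation is at least half of $\E[\bar J(E)^2]$. Since $\Pp(\zeta_u\ge3/h)\ge e^{-3}$, summing over $u$ gives $\E[X^2]\ge c\Sigma^2$.

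Let $V:=\sum_uv_u(\zeta_u)$. By \eqref{eq:mom} and Minkowski's inequality, $\|V\|_2\le C\Sigma^2$. Taylor's formula gives $(x+y)_+^4\le x_+^4+4x_+^3y+12x_+^2y^2+12y_+^4$. Summing this along the martingale and using Doob's inequality, as in the usual proof of Rosenthal's inequality, we get
\[
\E[X_+^4]\le C\,\E[X_+^4]^{1/2}\|V\|_2+12\sum_u\E[(D_u)_+^4].
\]
Hence $\E[X_+^4]\le C\Sigma^4+C\sum_u\E[(D_u)_+^4]$, and the same holds for negative parts. Now $D_u(m)_+\le Y_u(m)+\E[I_u(m)]$ and $D_u(m)_-\le I_u(m)+\E[Y_u(m)]$. So \eqref{eq:mom} gives
\[
\sum_u\E[(D_u)_+^4]\le Cw(\T)+C\sum_u\sigma_u^4,\qquad\sum_u\E[(D_u)_-^4]\le Cw(\T)+Cs^2\sum_u\sigma_u^2.
\]
The claim follows because $s\ge\Sigma\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:mart}, $\Pp(\K\ne b+X)\le\Psi(s)$. Together with Lemma \ref{lem:four}, this gives the upper bound when $\Psi(s)\le1/2$. Otherwise the upper bound is trivial.

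For the lower bound, suppose first that $\Psi(s)\le1/2$. By H\"older's inequality and $\E[X_+]=\E[X_-]$,
\[
c\Sigma^2\le\E[X_-^2]+\E[X_+]^{2/3}\E[X_+^4]^{1/3}\le\E[X_-^2]+C\,\E[X_-^2]^{1/3}\Sigma^{4/3}.
\]
Thus $\E[X_-^2]\ge c\Sigma^2$. For $A\ge1$, we have $\E[X_-^2]\le A^2\E[s^2\wedge X_-^2]+\E[X_-^4]/(As)^2$. Choosing a large constant $A$ gives $\|s\wedge X_-\|_2\ge2c_1\Sigma$ for a constant $c_1>0$. By Cantelli's inequality, $\Pp(X\ge-c_1\Sigma)\ge2\delta$ for a constant $\delta\in(0,1/2]$.

If $\Psi(s)\le\delta$, then $\K'\ge b-c_1\Sigma$ with probability at least $\delta$. On this event, the inequality $\K\le b+X$ gives $s\wedge|\K-\K'|\ge(s\wedge X_--c_1\Sigma)_+$. By independence,
\[
\E[s^2\wedge(\K-\K')^2]\ge\delta c_1^2\Sigma^2,
\]
as required. If $\Psi(s)>\delta$, apply this bound at an $s'>s$ with $\Psi(s')=\delta$, and use monotonicity in $s$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

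Until Section \ref{sec:conv}, we assume that $|\T_n|\to\infty$ and that \eqref{eq:T} holds. Constants may now depend on the sequence. Lemma \ref{lem:w}, applied with $s=As_n$ for large $A$, gives for all $\varepsilon>0$ and $R\geq 1$
\begin{equation}\label{eq:bdd}
\max_uJ_u(\varepsilon/h(u))=O(s_n),\qquad\max_uw(\T_u^R)=O(s_n),\qquad w(\T_n)=O(s_n^2).
\end{equation}
As $w(\T_n)\ge\ln|\T_n|$, we have $s_n\to\infty$. As $s^2\Psi(s)$ is non-decreasing, $\Psi_{\T_n}(As_n)=O(1)$ for every $A>0$.

We use the tree metric $\rho(u,v):=\ln\big(h(u)h(v)/h(u\wedge v)^2\big)$ and its closed balls $B(z,r)$. Let $R=e^r$, and let $y\preceq z$ have $h(y)=\lceil h(z)/R\rceil$. Then
\begin{equation}\label{eq:ball}
B(z,r)\subseteq\{v\succeq y:h(v)\le R^2h(y)\},\qquad\T_z^R\subseteq B(z,r+1).
\end{equation}
In particular, $\max_zw(B(z,r))=O(s_n)$.

\subsection{Diffuse sets}

We call the sets $S_n\subseteq\T_n$ \emph{diffuse} if $\max_uw(S_n\cap\T_u^R)=o(s_n)$ for every $R$. By \eqref{eq:int},
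\[
J_u^{S_n}(\varepsilon/h(u))\le Cw(S_n\cap\T_u^R)+e^{-\varepsilon R/2}J_u\big(\varepsilon/(2h(u))\big).
\]
So by \eqref{eq:bdd}, diffuse sets satisfy
\begin{equation}\label{eq:diff}
\max_uJ_u^{S_n}(\varepsilon/h(u))=o(s_n)\qquad\text{for every }\varepsilon>0.
\end{equation}
Let $y_u:=J_u^{S_n}(E_u)/s_n$, and let $\nu_n$ be the sum over $u$ of the laws of $y_u$, restricted to $(0,\infty)$. A superscript $A$ refers to the objects of Lemma \ref{lem:mart} for $S=S_n$ and $s=As_n$.

\begin{theorem}\label{thm4}
Assume that $|\T_n|\to\infty$, that \eqref{eq:T} holds, and that $(S_n)$ is diffuse. Suppose that
\begin{equation}\label{eq:hyp}
\nu_n\to\nu\ \text{ vaguely on }(0,\infty),\qquad s_n^{-2}\Var X^1\to\sigma^2+\int(y\wedge1)^2\,\nu({\rm d}y)
\end{equation}
for a real number $\sigma^2$; this always holds along a subsequence. Then $\sigma^2\ge0$ and $(\K(S_n)-b^1)/s_n\inlaw Z_{\rm id}$, where
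\[
\ln\E[e^{i\theta Z_{\rm id}}]=-\frac{\sigma^2\theta^2}2+\int\big(e^{-i\theta y}-1+i\theta(y\wedge1)\big)\,\nu({\rm d}y).
\]
Moreover:
\begin{itemize}
\item[(a)] Let $U_n\subseteq\T_n$ satisfy $\sum_{u\in U_n}1/h(u)=O(1)$ and $w(U_n)=o(s_n^2)$. If $\Xi_n$ are uniformly bounded functions of the clocks in $U_n$, then the covariance of $\Xi_n$ and $e^{i\theta\K(S_n)/s_n}$ tends to $0$.
\item[(b)] If $w(S_n)=o(s_n^2)$ and $\int(y\wedge1)^2\dd\nu_n\to\int(y\wedge1)^2\dd\nu$, then $\sigma=0$.
\item[(c)] The law of $Z_{\rm id}$ belongs to $\cI_k$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:diff}, $\varepsilon_n(A):=\max_uh(u)x_u^A\to0$ for every $A>0$, so Lemma \ref{lem:mart} applies. By \eqref{eq:bdd}, $\sum_u(\sigma_u^A)^2=O(s_n^2)$. By \eqref{eq:T}, $\int f\dd\nu_n\to\int f\dd\nu$ for bounded continuous $f$ with $f(y)=O(y^3)$ at $0$. Fix $\theta$, and put $g(x):=e^{i\theta x}-1-i\theta x$.

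\smallskip\emph{Step 1: the mean exponent.}
Let $\eta<A$ and $\Delta_u:=s_n(y_u\wedge A-y_u\wedge\eta)$. Then
\[
\Delta_u=\int_{x_u^A}^{x_u^\eta}\ind{E_u\le x}e^{-xd(u)}a_u(x)\dd x,\qquad\text{so}\qquad
\Delta_u\ind{m\ge x_u^\eta}\le I_u^A(m)-I_u^\eta(m)\le e^{\varepsilon_n(\eta)}\Delta_u.
\]
Both $\Pp(\zeta_u<x_u^\eta)$ and $\Pp(\Delta_u>0)$ are at most $\varepsilon_n(\eta)$, and $\zeta_u$ is independent of $\Delta_u$. Therefore $\E[(D_u^A-D_u^\eta+\Delta_u)^2]\le C\varepsilon_n(\eta)\E[\Delta_u^2]$.

Choose $\eta_n\to0$ so slowly that $\varepsilon_n(\eta_n)\to0$, and put $R_u:=D_u^{\eta_n}/s_n+y_u\wedge\eta_n$. Using \eqref{eq:mom} and $|D_u^\eta(m)|\le k+e^2p_u(m)\eta s_n$, we obtain, for every $A>0$,
\[
\sum_u\E[(D_u^A/s_n+y_u\wedge A-R_u)^2]\to0,\qquad\sum_u\E[R_u^2]=O(1),\qquad\sum_u\E[|R_u|^3]\to0.
\]
H\"older's inequality with exponents $3$ and $3/2$ gives $\sum_u\E[R_u(y_u\wedge A-y_u\wedge1)]\to0$. Expanding the squares and using \eqref{eq:hyp}, we get
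\begin{equation}\label{eq:varA}
s_n^{-2}\Var X^A\to\sigma^2+\int(y\wedge A)^2\dd\nu\qquad\text{for every }A>0.
\end{equation}
Letting $A\to0$ shows that $\sigma^2\ge0$. It also proves (b), because $\Var X^A\le Cw(S_n)+Cs_n^2\int(y\wedge A)^2\dd\nu_n$ with $C$ independent of $A$.

The function $g_3(x):=g(x)+\theta^2x^2/2$ satisfies $|g_3'(x)|\le C(|x|\wedge x^2)$. By the Cauchy-Schwarz and H\"older inequalities, $\sum_u\E[g_3(D_u^A/s_n)-g_3(-(y_u\wedge A))]\to0$. With \eqref{eq:varA}, this gives
\begin{equation}\label{eq:mean}
\sum_u\E[g(D_u^A/s_n)]\to\Lambda_A:=-\frac{\sigma^2\theta^2}2+\int g(-(y\wedge A))\dd\nu.
\end{equation}
Finally, by \eqref{eq:Xb}, for $A>1$,
\begin{equation}\label{eq:bA}
\frac{b^1-b^A}{s_n}=(1+o(1))\sum_u\E[y_u\wedge A-y_u\wedge1]\to\int(y\wedge A-y\wedge1)\dd\nu.
\end{equation}

\emph{Step 2: the conditional exponent is concentrated.}
Fix $A>1$ and $\varepsilon\in(0,1)$. Put
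\[
\psi_u(m):=\E[g(D_u^A(m)/s_n)],\qquad\alpha_u:=\frac{\sigma_u^A}{s_n},\qquad
\beta_u^2:=\frac1{s_n^2}\Big(h(u)^{-1/k}+\frac{J_u^{S_n}(\varepsilon/h(u))^2}{h(u)}\Big).
\]
By \eqref{eq:mom}, $\|\psi_u(\zeta_u)\|_4\le C\alpha_u^2$. We have $|g(x)-g(x')|\le C(|x|+|x'|)|x-x'|$ and $\Pp(\zeta_u<\varepsilon/h(u))\le\varepsilon$. So \eqref{eq:cont} gives
\begin{equation}\label{eq:sd}
\|\psi_u(\zeta_u)-\psi_u(\varepsilon/h(u))\|_2\le C(\alpha_u\beta_u+\sqrt\varepsilon\,\alpha_u^2).
\end{equation}

Suppose that $\rho(u,v)>r>0$ and $h(v)\ge h(u)$. Then $h(u\wedge v)\le e^{-r/2}h(v)$. Resampling the clocks of $u\wedge v$ and its ancestors turns $\zeta_v$ into a copy independent of $\zeta_u$, and changes it with probability at most $4e^{-r/2}$. Hence the covariance of $\psi_u(\zeta_u)$ and $\psi_v(\zeta_v)$ is at most $Ce^{-r/4}\alpha_u^2\alpha_v^2$ in absolute value.

For close pairs, take $R$ and $y$ as in \eqref{eq:ball}, with $z=u$. The sum of $J_v^{S_n}(x)$ over the vertices $v\succeq y$ of a given depth is at most $J_y^{S_n}(x)$. Therefore, by \eqref{eq:diff} and uniformly in $u$,
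\[
s_n^2\sum_{v\in B(u,r)}\beta_v^2\le w(B(u,r))+R^2J_y^{S_n}\Big(\frac\varepsilon{R^2h(y)}\Big)^2=o(s_n^2).
\]
By \eqref{eq:sd} and the Cauchy-Schwarz inequality, the covariances of the pairs with $\rho(u,v)\le r$ add up to at most $C\sqrt\varepsilon+o(1)$. Thus $\Var\sum_u\psi_u(\zeta_u)\le Ce^{-r/4}+C\sqrt\varepsilon+o(1)$, with $C$ independent of $r$ and $\varepsilon$. By \eqref{eq:mean}, $\sum_u\psi_u(\zeta_u)\to\Lambda_A$ in probability.

\smallskip\emph{Step 3: convergence.}
By \eqref{eq:decay}, $\alpha_u^2\le\beta_u^2+A^2\varepsilon/h(u)$ for every $\varepsilon$. So \eqref{eq:diff} gives $\max_u\alpha_u\to0$ and $\sum_{u\in U_n}\alpha_u^2\to0$. The vertices of $U_n$ can therefore be dropped from $X^A/s_n$ and from $\sum_u\psi_u(\zeta_u)$. Also $\sum_u\E[|\psi_u(\zeta_u)|^2]\to0$. Hence $\prod_{u\notin U_n}(1+\psi_u(\zeta_u))\to e^{\Lambda_A}$ in probability.

We finish with the standard argument behind the principle of conditioning \cite{Jak}. Reveal the clocks of $U_n$ first, and then the others, ancestors first. The partial products of $e^{i\theta D_u^A/s_n}/(1+\psi_u(\zeta_u))$, $u\notin U_n$, have a predictable denominator of non-increasing modulus. Stop just before this modulus falls below $|e^{\Lambda_A}|/2$. We obtain a bounded martingale starting from $1$, which is stopped with probability $o(1)$. Consequently,
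\[
\E[\Xi_ne^{i\theta X^A/s_n}]-e^{\Lambda_A}\E[\Xi_n]\to0.
\]
Now $\Pp(\K(S_n)\ne b^A+X^A)\le\Psi_{\T_n}(As_n)$. Using \eqref{eq:bA} and \eqref{eq:T} and letting $A\to\infty$, we get the convergence and (a).

\smallskip\emph{Step 4: proof of (c).}
Fix $\eta>0$, write $x_u=x_u^\eta$, and define a function of the form \eqref{eq:shot} by
\[
\tilde J_u(x):=\frac1{s_n}\sum_{v\in S_n,\ v\succ u,\ d(v)x_u\ge1}\ \int_x^\infty e^{-yd(v)}\dd\phi_0(y).
\]
By \eqref{eq:int}, the omitted vertices contribute at most $CJ_u^{S_n}(x_u)\le C\eta s_n$ to $J_u^{S_n}(0)$. Comparing $\phi$ and $\phi_0$ by \eqref{eq:phi}, and using \eqref{eq:diff} away from $0$, we get uniformly in $u$ and $x$
\[
(1-o(1))J_u^{S_n}(x)/s_n-C\eta\le\tilde J_u(x)\le(1+o(1))J_u^{S_n}(x)/s_n+o(1).
\]
Also, if $x_u>0$, then $\tilde J_u(x)\le C\eta e^{-x/x_u}$ for $x\ge x_u$; and $\sum_ux_u\le2\nu_n(\eta,\infty)=O(1)$.

The convolution over $u$ of the laws \eqref{eq:shot} has negative jumps, whose sizes exceed $y$ at rate $M_n(y):=\sum_u{\rm Leb}\{x:\tilde J_u(x)>y\}$. We have shown that $M_n(y)\le C_\eta(1+\ln_+(1/y))$. Since $x_u^y\sim F(x_u^y)$ uniformly in $u$, every subsequential limit $M$ satisfies $\nu(y+C\eta,\infty)\le M(y)\le\nu[y,\infty)$. By these bounds, the infinitely divisible law with jump tail $M$ and no normal part is in $\cI_k$. As $\eta\to0$, dominated convergence gives the same conclusion for $\nu$. Finally, $\cI_k$ is invariant under multiplication by positive constants, so it contains the normal laws by the central limit theorem.
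\end{proof}

\subsection{Proof that (a) implies (b)}

By Theorem \ref{thm1}, (a) implies \eqref{eq:T}. We pass to subsequences freely.

\smallskip\emph{Step 1: the centres.}
Say that two sequences of vertices \emph{diverge} if their $\rho$-distance tends to infinity. Let $z_n^1,\dots,z_n^l$ diverge from each other and from $\circ$. For $z=z_n^i$, take $R$ and $y$ as in \eqref{eq:ball}. The vertices $u\prec y$ with $h(u)\ge h(y)/2$ lie in $B(z,r+1)$ and satisfy $B(z,r)\subseteq\T_u^{2R^2}$. For large $n$, the sum of $1/h(u)$ over them is at least $1/2$. So Lemma \ref{lem:w}(b) gives, with $C_r$ independent of $l$,
\begin{equation}\label{eq:l2}
\limsup_{n\to\infty}s_n^{-2}\sum_{i=1}^lw(B(z_n^i,r))^2\le C_r.
\end{equation}

Start with the centre $z_n^0:=\circ$. At stage $j=1,2,\dots$, suppose that along some subsequence there are vertices $z_n$, diverging from all centres chosen so far, with $w(B(z_n,j))\ge s_n/j$. Then pass to that subsequence, add $(z_n)$ as a centre, and repeat. By \eqref{eq:l2}, each stage ends. A diagonal subsequence gives finitely or countably many centres $(z_n^i)$. Put $O_n^m:=\bigcup_{i\le m}B(z_n^i,m)$.

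For any $m_n\to\infty$, the sets $\T_n\setminus O_n^{m_n}$ are diffuse. Indeed, take any vertices $z_n$ along any subsequence, and fix $r$. If they diverge from every centre, then $w(B(z_n,r))=o(s_n)$ by construction. Otherwise, $B(z_n,r)\subseteq O_n^{m_n}$ along a further subsequence.

\smallskip\emph{Step 2: the weighted tree of a centre.}
Fix $i$, and write $z_n=z_n^i$, $h_n=h(z_n)$ and $B_m=B(z_n,m)$. Then $h_n=1$ if $i=0$, and $h_n\to\infty$ otherwise. Add a parent $o$ to $\circ$ and give every edge length $1/h_n$, so that $|v|=h(v)/h_n$. In the Poisson process on this real tree, we may take $h_nE_v$ as the first time on the edge from $v$ to its parent. Then $\xi(v)=h_n\xi_v$. Let $\omega_n$ be the counting measure on $\T_n$ divided by $h_n^{1/k}s_n$, and let $\varphi_n(x):=h_n^{1/k}\phi(x/h_n)$. Then $\omega_n(B_m)=O(1)$. By \eqref{eq:phi}, $\varphi_n'\le C(1+\phi_0')$ and $\varphi_n'\to\varphi'$, where $\varphi=\phi$ if $i=0$ and $\varphi=\phi_0$ otherwise.

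Let $\cR_{n,j}$ be the subtree spanned by $o$, $z_n$, and the vertices $u$ with $\omega_n\{v\in B_j:v\succeq u\}>1/j$. These subtrees increase with $j$. For fixed $j$, they have bounded height and boundedly many leaves. Let $\pi_j$ be the projection onto $\cR_{n,j}$, and let $\lambda_{n,j,m}$ be the image of $\omega_n|_{B_m}$ under $v\mapsto(\pi_jv,|v|)$. It is carried by $\{e^{-m}\le|y|\le r\le e^m\}$.

Label the leaves, and code a point of $\cR_{n,j}$ by its height and the smallest label of a leaf descending from it. Along a diagonal subsequence, the number of leaves of each $\cR_{n,j}$ is eventually constant, the heights $|a\wedge a'|$ converge for all leaves $a,a'$ of all these trees, and the coded measures converge weakly. We obtain finite real trees $\cT_1\subseteq\cT_2\subseteq\cdots$ with measures $\lambda_{j,m}$. These measures increase with $m$, and they are consistent under the projections $\cT_{j+1}\to\cT_j$.

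Let $\cT^i$ be the completion of $\bigcup_j\cT_j$. A consistent sequence of points $y_j\in\cT_j$ of bounded height moves monotonically along a geodesic, so it converges in $\cT^i$. Kolmogorov's extension theorem, applied to the increments in $m$, therefore gives increasing finite measures $\lambda_m^i$ on $\cT^i\times(0,\infty)$ that project to $\lambda_{j,m}$. Let $\lambda^i$ be their limit. For $i=0$, the vertices of $\cR_{n,j}$ have total mass $O(1/s_n)$. Hence $r\ge|y|+1$ almost everywhere, and $(\cT^0,\lambda^0)$ is of discrete type.

\smallskip\emph{Step 3: the cuts near a centre.}
By \eqref{eq:noise}, $\K(B_m)/s_n-\int_{B_m}\varphi_n(\xi(v))\,\omega_n({\rm d}v)\to0$ in $L^2$. Let $j\ge m$. Given the clocks on $\cR_{n,j}$, this integral has mean $Z(\lambda_{n,j,m})$, and the components of $\T_n\setminus\cR_{n,j}$ contribute independently. Each component has mass at most $1/j$ in $B_m$, and $\|\varphi_n(\xi(v))\|_2\le C_m$ on $B_m$. Hence
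\begin{equation}\label{eq:skel}
\limsup_{n\to\infty}\E\big[\big(\K(B_m)/s_n-Z(\lambda_{n,j,m})\big)^2\big]\le C_m/j,
\end{equation}
where $Z(\lambda_{n,j,m})$ is formed with $\varphi_n$.

As in \cite{J06,BCH}, we identify the limit by moments. The $q$-th moment of $Z(\lambda_{n,j,m})$ is the integral, against $(\lambda_{n,j,m}\otimes{\rm d}\varphi_n)^{\otimes q}$, of
\[
\exp\Big(-\sum_{a=1}^qx_a(r_a-|y_a|)-\int\max_a\big(x_a\ind{z\preceq y_a}\big)\,\ell({\rm d}z)\Big).
\]
This is a continuous function of the $x_a$, $r_a$ and $|y_a\wedge y_{a'}|$, and it is at most $\exp(-e^{-m}\max_ax_a)$. So the moments converge to those of $Z(\lambda_{j,m})$. These determine the law, since $\|Z(\lambda_{j,m})\|_q\le C_mq$. Moreover, $Z(\lambda_{j,m})$ is the conditional mean of $Z(\lambda_m^i)$ given the Poisson points on $\cT_j$, so it converges to $Z(\lambda_m^i)$ as $j\to\infty$. By \eqref{eq:skel}, $\K(B_m)/s_n\inlaw Z(\lambda_m^i)$. The same proof gives $\K(B_{m'}\setminus B_m)/s_n\inlaw Z(\lambda_{m'}^i-\lambda_m^i)$.

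Let $U_n^i$ be the set of vertices of $\cR_{n,j}$ of height at least $\delta>0$. All vertices $\pi_jv$ with $v\in B_m$ descend from one vertex of height at least $e^{-m}$. With probability at least $1-\delta e^m$, the smallest $E_u$ on the path to this vertex is attained in $U_n^i$. So, for large $j$ and small $\delta$, the variable $\K(B_m)/s_n$ is approximated in probability, as closely as we wish, by a function of the clocks in $U_n^i$. These sets are unions of boundedly many paths within bounded $\rho$-distance of $z_n^i$. Therefore they are eventually disjoint for distinct $i$, and their finite unions satisfy the conditions of Theorem \ref{thm4}(a).

\smallskip\emph{Step 4: admissibility.}
Let $z\in\cT_j\setminus\{o\}$ be neither a leaf of $\cT_j$ nor a branch point of $\cT^i$. Then $y\succ z$ if and only if the projection of $y$ on $\cT_j$ is a strict descendant of $z$, which is an open condition. Take the point of $\cR_{n,j}$ with the same code as $z$, and let $u_n$ be the deeper end of its edge. A single vertex has $\omega_n$-mass $o(1)$, so the portmanteau theorem gives
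\[
\cJ_z(x)\le\liminf_{n\to\infty}J_{u_n}(x/h_n)/s_n.
\]
This is finite by \eqref{eq:bdd}. By monotonicity, $\cJ_z(x)$ is finite for all $z\ne o$. Fatou's lemma, applied on the disjoint sets $U_n^i$, now gives
\[
\sum_i\int_{\cT^i}\int_0^\infty\big(1\wedge\cJ_z(x)^2\big)\dd x\,\ell({\rm d}z)\le\limsup_{n\to\infty}\sum_u\int_0^\infty\Big(1\wedge\frac{J_u(x)^2}{s_n^2}\Big)\dd x.
\]
By \eqref{eq:decay} and $\max_uJ_u(1)=O(s_n)$, the last sum is at most $C\Psi_{\T_n}(s_n)=O(1)$. Glue the trees $(\cT^i,\lambda^i)$, $i\ge1$, at their roots. The result is admissible of continuous type, and $(\cT^0,\lambda^0)$ is admissible of discrete type. Let $Z_{\rm c}$ and $Z_{\rm d}$ be their cut variables, built from independent Poisson processes.

\smallskip\emph{Step 5: conclusion.}
Put $Z_m:=\sum_{i\le m}Z(\lambda_m^i)$. By Step 3, for fixed $m\le m'$,
\[
\K(O_n^m)/s_n\inlaw Z_m,\qquad\K(O_n^{m'}\setminus O_n^m)/s_n\inlaw Z_{m'}-Z_m.
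\]
By Lemma \ref{lem:cut}, $Z_m-c_m\to Z_{\rm c}+Z_{\rm d}$ in probability for some constants $c_m$. Choose $m_n\to\infty$ so slowly that, for all $m\le m_n$, the laws of $\K(O_n^{m_n}\setminus O_n^m)/s_n$ and $Z_{m_n}-Z_m$ are within Prokhorov distance $1/m_n$. Then $\K(O_n^{m_n}\setminus O_n^m)/s_n-(c_{m_n}-c_m)$ tends to $0$ in probability as $n\to\infty$ and then $m\to\infty$.

The sets $S_n:=\T_n\setminus O_n^{m_n}$ are diffuse. By Theorem \ref{thm4}, along a subsequence, $(\K(S_n)-b^1)/s_n\inlaw Z_{\rm id}$ with law in $\cI_k$. By Theorem \ref{thm4}(a) and Step 3, this variable is asymptotically independent of $\K(O_n^m)/s_n$ for each fixed $m$. Adding the three parts,
\[
(\K(\T_n)-b^1)/s_n-c_{m_n}\inlaw Z_{\rm id}+Z_{\rm c}+Z_{\rm d},
\]
with independent terms. The law of $Z$ differs from this limit by a shift, which we absorb into $Z_{\rm id}$.\qed

\subsection{Proof that (b) implies (a)}\label{sec:conv}

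The set of laws satisfying (a) is weakly closed and invariant under shifts. We first reduce to finitely supported measures.

If $\E[Z(\lambda)]<\infty$, sample independent points from $\lambda$ weighted by the mean of the integrand. By the law of large numbers, $Z(\lambda)$ is a limit of variables $Z(\lambda')$ with $\lambda'$ of the same type and of finite support. So every cut variable is a limit of shifts of such variables. Next, let $J$ be as in \eqref{eq:shot}. Glue $L$ segments of length $1/L$ at $o$, and put mass $a_i$ at $(y,r_i+1/L)$ for each tip $y$ and each $i$. Then $Z(\lambda)=LJ(0)-\sum_yJ(\xi(y))$, where the $\xi(y)$ are independent exponentials of mean $L$. As $L\to\infty$, $Z(\lambda)-LJ(0)$ converges in law to \eqref{eq:shot}. Gluing trees of continuous type at the root corresponds to convolution. So it suffices to realize $Z(\lambda_{\rm c})+Z(\lambda_{\rm d})$ for two finite weighted trees with finitely supported measures.

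Let $s_n:=n^2$ and $h_n:=\lceil\ln n\rceil$. Remove $o$ from the discrete tree, and root it at the child of $o$. Attach the continuous tree at this root, replacing each segment of length $t$ by a path of $\lceil th_n\rceil$ edges. For an atom of $\lambda_{\rm d}$ of mass $a$ at $(y,r)$, attach $n$ paths of $r-|y|-1$ edges to $y$, and attach $\lceil an\rceil$ leaves to the end of each path. For an atom of $\lambda_{\rm c}$, do the same with paths of $\lceil(r-|y|)h_n\rceil$ edges and $\lceil anh_n^{1/k}\rceil$ leaves.

The vertices other than these leaves receive $O(nh_n)=o(s_n)$ cuts. Given the clocks on the two base trees, the attached pieces are independent, so the conditional variance of the number of cuts on the leaves is $O(n^3h_n^2)=o(s_n^2)$. The conditional mean for an atom, divided by $s_n$, is
\[
(a+o(1))\int_0^{\xi_y}e^{-x(r-|y|)}\dd\phi(x)\qquad\text{or}\qquad(a+o(1))\int_0^{h_n\xi_y}e^{-x(r-|y|+o(1))}\dd\varphi_n(x),
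\]
according to its type, with $\varphi_n(x)=h_n^{1/k}\phi(x/h_n)$. The clock of the root affects the terms of the second kind with probability $O(1/h_n)$. Hence $\K(\T_n)/s_n\inlaw Z(\lambda_{\rm c})+Z(\lambda_{\rm d})$, with independent terms.\qed

\section{Further applications}\label{sec:app}

\subsection{Normal and stable limits}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) An infinitely divisible law without positive jumps is self-decomposable if and only if its jump sizes have intensity $f(y)\dd y/y$ with $f$ non-increasing \cite[Corollary 15.11]{Sato}. This class is closed under convolution and weak limits. For \eqref{eq:shot}, $f(J(x))=J(x)/|J'(x)|$, and $f=0$ above $J(0)$. Since $J$ is completely monotone, it is log-convex, so $f$ is non-increasing. Conversely, for $k=1$, the choice $J(x)=ae^{-x/t}$ gives $f=t\mathbf 1_{(0,a)}$. Every non-increasing $f$ is almost everywhere an increasing limit of finite sums of these.

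(ii) Let $\nu_J$ be the image of Lebesgue measure under a function $J$ as in \eqref{eq:shot}. Rescaling the argument of $J$ preserves its form and multiplies $\nu_J$ by an arbitrary constant. For $0<\alpha<2$, the measure $\int_0^\infty\nu_{aJ}\,a^{-1-\alpha}\dd a$ is a multiple of $y^{-1-\alpha}\dd y$. Approximating by Riemann sums, we see that $\cI_k$ contains all stable laws without positive jumps.

Conversely, let $Z$ be a limit, and choose $A$ with $\Psi_{\T_n}(As_n)\le1/2$ for large $n$. Take $b$ from \eqref{eq:Xb} with $s=As_n$. By Lemmas \ref{lem:mart} and \ref{lem:four}, $\E[(\K(\T_n)-b)_+^4]=O(s_n^4)$, and $|\K(\T_n)-b|\le Cs_n$ with probability at least $1/4$. So $b-b_n=O(s_n)$, and $\E[Z_+^4]<\infty$ by Fatou's lemma. This excludes stable laws with positive jumps.

(iii) Take $S_n=\T_n$. Since $\Psi_{\T_n}(As_n)\le\nu_n(1,\infty)+A^{-2}\Psi_{\T_n}(s_n)$, condition \eqref{eq:T} holds. If $J_u(1/h(u))>\eta s_n$, then $\nu_n(\eta,\infty)\ge h(u)F(1/h(u))\ge1/2$, which fails for large $n$. So $(\T_n)$ is diffuse by Lemma \ref{lem:w}. Theorem \ref{thm4} applies along subsequences with $\nu=0$, and $\sigma>0$ by Theorem \ref{thm1}. Hence $(\K(\T_n)-b^1)/(\Var X^1)^{1/2}\inlaw N(0,1)$.
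\end{proof}

\subsection{Trees of logarithmic height}\label{sec:log}

Let $n_u$ be the number of vertices $v\succeq u$. In this section, $c_1,c_2,\dots$ are real constants.

\begin{lemma}\label{lem:log}
Let $\T_n$ be random trees with $n$ vertices, let $\mu>0$ and $H:=\mu^{-1}\ln n$. Then \eqref{eq:stable} holds under the following conditions.
\begin{itemize}
\item[(A)] $\sum_v(d(v)-H)^2=(c_1+o_p(1))nH$, and $\sum_v|d(v)-H|^p=O_p(nH^{p/2})$ for every $p\geq 1$.
\item[(B)] $\E[\#\{u:n_u\ge t\}]\le Cn/t$ for all $t>0$, and $\max\{d(u):n_u\ge n/H^3\}=O_p(\ln H)$.
\item[(C)] $\sum_u(n_u\wedge t_n)=n(\mu^{-1}\ln t_n+c_2+o_p(1))$ whenever $t_n\asymp n/H$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm4} conditionally on $\T_n$, with $S_n=\T_n$ and $s=s_n:=nH^{-1-1/k}$. Call $v$ \emph{typical} if $|d(v)-H|\le H^{2/3}$, and call $u$ \emph{big} if $n_u\ge n/H^3$. By (A), the sum of $1+(d(v)-H)^2$ over the atypical vertices is $O_p(nH^{-10})$. By (B), there are $O_p(H^3)$ big vertices, and $\sum_{u\text{ big}}n_u=O_p(n\ln H)$. With high probability, $\T_u^R$ contains no typical vertex for any big $u$. Hence $\max_uw(\T_u^R)=o_p(s)$. Also $w(\T_n)\le n=o(s^2)$.

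\smallskip\emph{The L\'evy measure.}
Let $j(x):=\int_x^\infty e^{-y}\dd\phi_0(y)$, so that $\int_0^\infty j=\kappa$. For typical $v$, \eqref{eq:phi} gives
\[
\int_0^\infty\Big|\int_x^\infty e^{-yd(v)}\dd\phi(y)-H^{-1/k}j(Hx)\Big|\dd x\le CH^{-1-1/k}(H^{-1/3}+H^{-1/k}).
\]
With $z_u:=n_uH/n$, it follows that $\sum_{u\text{ big}}\int|J_u(x)/s-z_uj(Hx)|\dd x=o_p(1)$. The other vertices satisfy $\max J_u(0)=O_p(sH^{-2})$, while $\sum_u\int J_u\le Cw(\T_n)=O_p(sH)$. So they contribute $o_p(s^2)$ to $\sum_u\int J_u^2$. Therefore, for Lipschitz $f$ with $|f(y)|\le Cy^2$,
\begin{equation}\label{eq:f}
\int f\dd\nu_n=\frac1H\sum_{u\text{ big}}\bar f(z_u)+o_p(1),\qquad\bar f(z):=\int_0^\infty f(zj(x))\dd x.
\end{equation}
Here dropping the density $e^{-x}$ of $E$ costs $O_p(H^{-1}\ln H)$.

The sum in (C) is concave in $t_n$, so we may differentiate the limit. This gives $H^{-1}\#\{u:z_u>z\}\to1/(\mu z)$ in probability. By (B), it follows that
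\begin{equation}\label{eq:g}
\frac1H\sum_{u\text{ big}}g(z_u)\to\frac1\mu\int_0^\infty g(z)\frac{{\rm d}z}{z^2}\qquad\text{in probability}
\end{equation}
for continuous $g$ with $|g(z)|\le C(z^2\wedge\sqrt z)$. For bounded $f$ we can take $g=\bar f$. We obtain $\int f\dd\nu_n\to\int f\dd\nu$ in probability, where $\nu({\rm d}y)=(\kappa/\mu)y^{-2}\dd y$. Along subsequences where these convergences hold almost surely, \eqref{eq:T} holds, and Theorem \ref{thm4} applies with this $\nu$ and $\sigma=0$.

\smallskip\emph{The centering.}
Let $P:=\sum_un_u=\sum_vh(v)$ and $f(y):=(y-1)_+$. The function $\bar f(z)-\kappa(z-1)_+=\kappa(z\wedge1)-\int(1\wedge zj(x))\dd x$ vanishes near $0$ and is $O(\sqrt z)$. So \eqref{eq:f}, \eqref{eq:g} and (C) give
\[
\int f\dd\nu_n=\frac\kappa n\sum_u\Big(n_u-\frac nH\Big)_++c_3+o_p(1)=\kappa\Big(\frac Pn-H+\frac{\ln H}\mu\Big)+c_4+o_p(1).
\]
The middle expression is $O_p(\ln H)$, and hence so is $P/n-H$.

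We have $s\int f\dd\nu_n=\sum_u\int_0^{x_u}e^{-xd(u)}a_u(x)F(x)\dd x$. With high probability, $x_u=0$ unless $u$ is big, and $J_\circ(6H^{-1}\ln H)\le s$. By (B), $\max_ux_ud(u)=O_p(H^{-1}\ln^2H)$. Therefore the sum in the definition \eqref{eq:Xb} of $b^1$ equals $s\int f\dd\nu_n+o_p(s)$.

Finally, $\E[\K(\T_n)\mid\T_n]=\sum_vL(h(v))$, where $L(r):=\int_0^\infty Q(t)^r\dd t=\int_0^\infty e^{-rx}\dd\phi(x)$. By \eqref{eq:phi}, $L'(r)=-\kappa r^{-1-1/k}(1+O(r^{-1/k}))$, and $r^{2+1/k}L''(r)$ converges as $r\to\infty$. Taylor's formula and (A) give
\[
\E[\K(\T_n)\mid\T_n]=nL(H)-\kappa s(P/n-H)+(c_5+o_p(1))s.
\]
The terms in $P$ cancel, so $b^1=nL(H)+s\big((\kappa/\mu)\ln H+c_6+o_p(1)\big)$. After division by $\kappa s/\mu$, the limit has negative jumps with intensity $y^{-2}\dd y$ and no normal part. It is thus a shift of $Z_{\rm st}$.
\end{proof}

In a split tree with one ball per vertex \cite{Dev}, each vertex of an infinite tree carries an independent copy of a random probability vector $(V_i)$. Then $n$ balls enter at the root, one at a time. A ball stays at the first empty vertex it meets, and leaves an occupied vertex for its $i$-th child with probability $V_i$. The occupied vertices form $\T_n$. Let $(W_j)_{j\ge0}$ be the random walk with $W_0=0$ and $\E[f(W_1)]=\E\sum_iV_if(-\ln V_i)$, so that $\mu=\E[W_1]$. The tree is \emph{non-lattice} if $W_1$ is. The renewal computations below follow \cite{Dev,BH}.

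\begin{lemma}\label{lem:split}
Consider a non-lattice split tree with one ball per vertex, whose split vector may be infinite. Suppose that $\E[e^{\varepsilon W_1}]<\infty$ for some $\varepsilon\in(0,1)$, and that
\begin{equation}\label{eq:path}
p_n:=\E\sum_{v\in\T_n}d(v)=\mu^{-1}n\ln n+c_7n+o(n).
\end{equation}
Then (A), (B) and (C) hold.
\end{lemma}

\begin{proof}
Continue the path of each ball to an infinite ray. Let $L_u$ be the product of the split probabilities along the path to $u$. Given the split vectors, the number $\hat n_u$ of rays through $u$ is ${\rm Bin}(n,L_u)$, and $\hat n_u-d(u)\le n_u\le\hat n_u$. Also $\E\sum_{d(u)=j}f(L_u)=\E[e^{W_j}f(e^{-W_j})]$ when $f(0)=0$. Put $q:=\E[e^{-W_1}]<1$. By the renewal theorem, $U(x):=\sum_j\Pp(W_j\le x)=x/\mu+c_8+o(1)$.

\smallskip\emph{Condition (B).}
For $2\le t\le n$, the conditional probability that $n_u\ge t$ is at most $1\wedge2(nL_u/t)^2$. Summing over $u$ gives $\int e^x\big(1\wedge2(n/t)^2e^{-2x}\big)U({\rm d}x)\le Cn/t$. Other values of $t$ are trivial. The bound on the depths follows from $\E\sum_{d(u)=j}n_u(n_u-1)\le n^2q^j$.

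\smallskip\emph{Condition (A).}
Let $d_i$ be the depth of ball $i+1$. Given its ray and the split vectors, the vertices of this ray are filled after independent geometric waiting times with means $e^{W_0},e^{W_1},\dots$. Hence
\[
\Pp(d_i>j)\le\E[1\wedge ie^{-W_j}],\qquad\Pp(d_i\le j)\le\E[1\wedge(j+1)e^{W_j}/i].
\]
By the central limit theorem and Bernstein's inequality for $W_j$, the variable $(d_i-\mu^{-1}\ln i)/\sqrt{\ln i}$ converges to a normal law, with all moments. The same then holds for $(d(v)-H)/\sqrt H$, where $v$ is a uniform vertex.

Two independent uniform vertices lie in distinct subtrees rooted at depth $j$ with probability at least $1-q^j-o(1)$. These subtrees have sizes of order $n$ in probability, and given their sizes they are independent split trees. So the two normalized depths are asymptotically independent. Condition (A) follows by the second moment method.

\smallskip\emph{Condition (C).}
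Let $t=t_n$, $G(\T):=\sum_u(n_u\wedge t)$, and $g(m):=\E[G(\T_m)]/m$ for $1\le m\le n$. For $t<m\le n$, we claim that in $\T_m$, uniformly in $m$,
\[
\E\sum_u(n_u-t)_+=\E\sum_u(mL_u-t)_++o(m)=m\int_0^{\ln(m/t)}U\big(\ln(m/t)-y\big)e^{-y}\dd y+o(m).
\]
Indeed, the vertices with $mL_u\ge t/6$ cause an error of at most $(6m/t)^2\sum_j(\sqrt m+j)q^j=o(m)$. For any other vertex, Chernoff's bound shows that the conditional mean of $(n_u-t)_+$ is at most $m2^{2-t}(emL_u/t)^2$. The expected sum of these bounds is $o(1)$. With \eqref{eq:path}, we obtain
\begin{equation}\label{eq:gm}
g(m)=\mu^{-1}\ln(m\wedge t)+O(1)\quad(m\le n),\qquad g(m)=\mu^{-1}\ln t+c_2+o(1)\quad(\eta n\le m\le n),
\end{equation}
uniformly, for each fixed $\eta>0$.

It remains to show that $\Var G(\T_n)=o(n^2)$. Let $m_i$ be the sizes of the non-empty subtrees of the root of $\T_m$, and put $v(m):=\Var\sum_im_ig(m_i)$. Iterating the law of total variance gives $\Var G(\T_n)=\E\sum_uv(n_u)$. Since $\sum_im_i=m-1$, Jensen's inequality gives
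\[
v(m)\le m^2\,\E\sum_i\frac{m_i}m\big(g(m_i)-g(m)\big)^2,\qquad\E\sum_i\Big(\frac{m_i}m\Big)^{1-\varepsilon}\le\E[e^{\varepsilon W_1}].
\]
By \eqref{eq:gm}, $|g(m_i)-g(m)|\le C(1+\ln(m/m_i))$, and this difference is $o(1)$ when $m_i$ is of order $n$. Hence $v(m)\le Cm^2$ always, and $v(m)=o(m^2)$ uniformly for $m\ge\eta n$. By (B), $\E\sum_un_u^2\ind{n_u\le\eta n}\le C\eta n^2$ for $0<\eta\le1$. So $\Var G(\T_n)\le(C\eta+o(1))n^2$ for every $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For a finite split vector, $\E[e^{W_1/2}]=\E\sum_iV_i^{1/2}<\infty$. In the non-lattice case, the expansion \eqref{eq:path} is the theorem of Broutin and Holmgren \cite[Theorem 3.1]{BH}. So Lemmas \ref{lem:log} and \ref{lem:split} apply.

Next let $0<\beta\le1$. Grow a tree by attaching each new vertex to a vertex $v$ chosen with probability proportional to $(1-\beta)\,{\rm outdeg}(v)+\beta$. The case $\beta=1$ is the uniform recursive tree. Janson \cite[Theorem 1.5 and Lemma 4.1]{J19} proved that this is a split tree with one ball per vertex and an infinite split vector, for which $W_1$ is exponential with mean $\mu=1/\beta$. The attachment rule gives $p_{n+1}=p_n+(p_n+\beta n)/(n-1+\beta)$, that is,
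\[
\frac{p_{n+1}}{n+\beta}=\frac{p_n}{n-1+\beta}+\frac\beta n+O(n^{-2}).
\]
This proves \eqref{eq:path}, so (A), (B) and (C) hold.

Finally, the scale-free tree starts from one edge, and attaches each new vertex with probability proportional to $\deg(v)+\alpha$. Remove the initial edge. Given their sizes, the two parts are independent trees of the previous kind, with $\beta=(1+\alpha)/(2+\alpha)$. The sizes evolve as a P\'olya urn, so their proportions converge almost surely to limits in $(0,1)$. Adding the estimates (A), (B) and (C) for the two parts gives them for the whole tree, and Lemma \ref{lem:log} applies.
\end{proof}

\end{document}
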